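\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\M{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\K{\mathcal{K}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\GL{GL_2^{+}(\mathbb{R})}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[The rank of nonarithmetic affine invariant orbifolds]{The rank of nonarithmetic affine invariant orbifolds in the minimal stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonarithmetic affine invariant orbifold in $\HH(2g-2)$ has rank less than $2\sqrt g+1$. The bounds known so far were linear in $g$.
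\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and results}

For $g\geq 2$, the minimal stratum $\HH(2g-2)$ parametrizes the translation surfaces $(X,\omega)$ of genus $g$ for which $\omega$ has a single zero. By the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}, the closure of a $\GL$-orbit in any stratum is an affine invariant orbifold: it is given locally by real linear equations in the periods. Wright attached two invariants to such an orbifold $\M$, its field of definition $k(\M)$ \cite{Wr14} and its rank $rk(\M)$ \cite{Wr15}. In the minimal stratum the rank is half the complex dimension. One says that $\M$ is arithmetic when $k(\M)=\Q$.

There are many nonarithmetic orbifolds of rank one. Mirzakhani conjectured that there are none of higher rank, see \cite{Wr14}. This fails in rank two: Eskin, McMullen, Mukamel and Wright \cite{EMMW} found counterexamples, one of which lies in $\HH(6)$ and is defined over $\Q(\sqrt5)$. No counterexample of rank three or more is known, and Apisa and Wright ask whether every orbifold of rank at least three is a full locus of covers, which would make it arithmetic \cite{AW23}. This leaves the following problem: \emph{how large can the rank of a nonarithmetic orbifold be?}

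The answer is known in low genus and in the hyperelliptic components, see \cite{ANW,AN} for genus three, \cite{ApP,SY} for $\HH(6)$ and \cite{Ap18} for the hyperelliptic case. Each stratum contains finitely many nonarithmetic orbifolds of rank at least two \cite{EFW}, but this says nothing about their rank. The general bound is Wright's inequality $rk(\M)\cdot[k(\M):\Q]\leq g$ \cite{Wr14}. Apisa and Aulicino classified the cases of equality with a quadratic field \cite{AA}, so a nonarithmetic orbifold of genus $g\geq5$ has rank at most $(g-1)/2$. The classification of orbifolds of high rank \cite{MW18,AW23} only concerns ranks greater than $g/2$. Yang's recent inequality between rank and rel \cite{Ya} is strong when most zeroes are simple, and gives no information in the minimal stratum. We prove a sublinear bound.

\begin{theorem}\label{TA}
Let $\M$ be an affine invariant orbifold in $\HH(2g-2)$. If $rk(\M)\geq 2\sqrt g+1$, then $\M$ is arithmetic.
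\end{theorem}

Thus Mirzakhani's conjecture holds in the minimal stratum from rank $2\sqrt g+1$ on. Nothing is assumed about the degree of $k(\M)$, and $\M$ may consist of covers. The theorem improves on the bound $(g-1)/2$ for all $g\geq23$. It is not a complete answer to the problem above: we do not obtain a bound independent of $g$, and we do not treat strata with several zeroes.

\subsection{Outline of the proof}

Our argument resembles, and borrows the collapse of cylinders from, the method used by Ygouf \cite{Yg}, following Apisa \cite{Ap19}, to study nonarithmetic orbifolds of rank one in genus three. He overcollapses a cylinder, that is, pushes its height through zero. He then compares the linear relations that hold before and after, and concludes that some cylinders have equal heights. Overcollapses also appear in \cite{AN,AW21,AW23}.

The deformation used in \cite{Yg} is a rel flow, and the minimal stratum has none. We overcollapse families of horizontal \emph{saddle connections} instead: we make the family short and rotate it by $\pi$. The other horizontal saddle connections then slide along it. Each family carries a cycle Poincar\'e dual to a tangent vector of $\M$. Comparing these cycles before and after the overcollapse shows that, when the families involved do not separate the surface, the saddle connections in the support of one cycle slide by amounts proportional to their lengths (Proposition \ref{transfer}). For two families alone, such relations have irrational solutions. We show that they force equal lengths when enough other families are available. A cycle carried by saddle connections of equal length cannot have a Galois conjugate orthogonal to the tangent space, and arithmeticity follows.

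Several ingredients are adapted from earlier work. Proposition \ref{support} is a variant of the analysis of rank-reducing degenerations in \cite{AW23}, which is joint work of Apisa and Wright with Mirzakhani. The overcollapse can be seen as a level rotation in the sense of \cite{BCGGM}, and its effect on the ribbon graph is a simultaneous version of Kauer's move \cite{Ka}. The last step is a form of the vanishing of McMullen's Galois flux \cite{Mc}.

\subsection{Organisation of the paper}

Section \ref{framework} fixes notation and states the results we quote. Section \ref{toolkit} constructs surfaces with few cylinders, defines the overcollapse of saddle connections and derives the relations it imposes. Section \ref{minimal} proves Theorem \ref{TA} and gives a consequence for individual surfaces.

\section{Framework}\label{framework}

We write $X$ for a surface $(X,\omega)\in\HH(2g-2)$. Every saddle connection is a loop at the zero, and the class of $\omega$ in $H^1(X,\C)$ gives local coordinates on the stratum. Throughout, $\M\subset\HH(2g-2)$ is an affine invariant orbifold of rank $r$. A point of $\M$ is always taken together with a local branch of $\M$. This branch is an open subset of $T\otimes\C$, where $T\subset H^1(X,\R)$ has dimension $2r$. We identify homology and cohomology groups along paths by parallel transport. A path in the stratum that starts in $\M$, and whose periods stay in $T\otimes\C$, stays in $\M$.

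\begin{thm}[Avila--Eskin--M\"oller \cite{AEM}]\label{symplectic}
In any stratum, possibly with marked points, the tangent space of an affine invariant orbifold projects to a symplectic subspace of absolute cohomology.
\end{thm}

Let $T^\sharp\subset H_1(X,\R)$ be the Poincar\'e dual of $T$. A class $z\in H_1(X,\R)$ restricts to a linear form $\hat z\in T^*$, which we call its \emph{vector}. Since $T$ is symplectic, $z\mapsto\hat z$ is an isomorphism from $T^\sharp$ to $T^*$.

\begin{dfn}
The \emph{dual cycle} of $v\in T^*$ is the unique class $v^\vee\in T^\sharp$ whose vector is $v$.
\end{dfn}

The field $k(\M)$ is the smallest subfield of $\R$ over which $T$ is defined.

\begin{thm}[Wright \cite{Wr14}]\label{galois}
The field $k(\M)$ is a number field. If $\iota:k(\M)\to\C$ is an embedding other than the inclusion, then the conjugate subspace $T^\iota\subset H^1(X,\C)$ is orthogonal to $T$ for the cup product.
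\end{thm}

Indeed, \cite[Theorem 1.5]{Wr14} says that the conjugates of $T$ are simple flat bundles and that $k(\M)$ is the trace field of $T$. So $T^\iota$ is not isomorphic to $T\simeq T^*$, and the map $T^\iota\to T^*\otimes\C$ given by the cup product is zero.

Two cylinders are \emph{$\M$-parallel} if their core curves have proportional vectors. For a horizontal cylinder $C$, we denote by $h_C$ its height and by $\gamma_C$ its core curve, oriented to the right. Core curves of distinct horizontal cylinders are linearly independent in homology, because a saddle connection crossing one of these cylinders is a loop that misses the others.

\begin{thm}[Wright \cite{Wr15}]\label{cylinder}
If $\mathfrak C$ is an equivalence class of $\M$-parallel horizontal cylinders on $X\in\M$, then $\sum_{C\in\mathfrak C}h_C\gamma_C\in T^\sharp$.
\end{thm}

We need the boundary theory of $\M$ only for connected limits.

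\begin{thm}[Mirzakhani--Wright \cite{MW17}, see also {\cite[Theorem 1.2]{CW}}]\label{boundary}
Suppose that $X_n\in\M$ converges, in the partial compactification of \cite{MW17}, to a connected surface $Y$ of finite area with set of zeroes and marked points $\Sigma$. View $H^1(Y,\Sigma;\R)$ as a subspace of $H^1(X_n,\R)$ by the collapse map. Then, for $n$ in a subsequence, $T\cap H^1(Y,\Sigma;\R)$ is the real tangent space to a branch of an affine invariant orbifold through $Y$.
\end{thm}

This applies to any prescribed branches at the $X_n$, as one sees by moving $X_n$ slightly along its branch, off the self-intersection locus.

\section{Preparation of a toolkit}\label{toolkit}

\subsection{Surfaces with few cylinders}

Let $X\in\M$ be horizontally periodic. It has $2g-1$ horizontal saddle connections. We orient them to the right and call them \emph{edges}. Let $\K\subset T^*$ be the convex cone generated by their vectors. This cone is pointed, because $\Re\omega$ is positive on every edge. If $\eta\in T$ is also positive on every edge, then changing the lengths of the edges and the twists of the cylinders gives a path in $\M$ from $X$ to a surface with periods $\eta+i\Im\omega$.

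\begin{dfn}
A horizontally periodic surface $X\in\M$ is \emph{reduced} if the span of its horizontal core curves meets $T^\sharp$ in a line.
\end{dfn}

\begin{prop}\label{reduced}
There is a reduced surface in $\M$. On a reduced surface, the horizontal cylinders are all $\M$-parallel, the cone $\K$ has dimension $2r-1$, and the number $N$ of horizontal cylinders is at most $(2g-1)/r$.
\end{prop}

\begin{proof}
By \cite{SW}, $\M$ contains horizontally periodic surfaces. Take one with as few horizontal cylinders as possible, and shear it so that it has no vertical saddle connection. The class $\sum h_C\gamma_C$ is dual to $\pm\Im\omega$, so it lies in $T^\sharp$. Suppose that $\sum t_C\gamma_C\in T^\sharp$ with $(t_C)$ not proportional to $(h_C)$. We may assume that some $t_C$ is positive. Replace the heights by $h_C-yt_C$, keeping the real periods fixed, and increase $y$ until some of the heights vanish. They do not all vanish at once. The vertical flow is minimal, so the collapsing cylinders are covered by vertical segments of bounded length, none of which is a saddle connection. Contracting these segments does not change the stratum; compare \cite[\S3.4]{Yg}. We obtain a surface in $\M$ with fewer cylinders, a contradiction. So the surface is reduced.

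Now let $X$ be any reduced surface. By Theorem \ref{cylinder} its horizontal cylinders form one equivalence class. A cohomology class vanishes on all edges exactly when it is dual to a combination of core curves. So the annihilator of $\K$ in $T$ is a line, and $\dim\K=2r-1$.

Fix a horizontal cylinder $C_0$, and let $\eta\in T$ vanish on its boundary edges. We claim that $\eta$ vanishes on all edges. It vanishes on all core curves, so for small $y\in\R$ each cylinder $C$ stays horizontal on the surface $X_y$ with periods $\omega+iy\eta$. Its height there is
\[
h_C(y)=h_C+\min_\beta\,y\,\eta(\beta),
\]
where $\beta$ runs over the saddle connections of $X$ that cross $C$ from bottom to top. This function is affine near $0$ if and only if $\eta$ vanishes on the boundary edges of $C$. On $X_y$, apply Theorem \ref{cylinder} to the equivalence class containing our cylinders. It gives an element of $T^\sharp$ with vector proportional to $\hat\gamma_{C_0}$, hence a multiple of $\sum h_C\gamma_C$. Core curves being independent, the ratios $h_C(y)/h_{C_0}(y)$ are constant. As $h_{C_0}(y)$ is affine, so is every $h_C(y)$. This proves the claim.

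The vectors of the boundary edges of $C_0$ therefore span a space of dimension $2r-1$. The top edges and the bottom edges have the same sum, so the two boundary components together have at least $2r$ edges, counted with multiplicity. Summing over all cylinders gives $2rN\leq2(2g-1)$.
\end{proof}

\subsection{Dual cycles and essential edges}

From now on $X$ is reduced, and a \emph{face} is a face of $\K$ other than $\K$ itself. A \emph{ray} is a face of dimension one. If $J$ is a face, a \emph{$J$-edge} is an edge whose vector lies in $J$. We fix $\eta_J\in T$ that vanishes on the $J$-edges and is positive on the other edges. It is positive on some core curve, hence on all of them. So every boundary component of a cylinder contains an edge that is not a $J$-edge.

\begin{dfn}
A face $F$ is \emph{nonseparating} if the complement of the union of the $F$-edges is connected. Equivalently, the $F$-edges are linearly independent in $H_1(X,\R)$.
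\end{dfn}

\begin{prop}\label{bigface}
If $2r\geq\max(N,2)$, there is a nonseparating face of dimension $2r-\max(N,2)$.
\end{prop}

\begin{proof}
Choose $N-1$ edges whose interiors, together with the open cylinders, form a connected set. A face that contains none of their vectors is nonseparating. Let $F$ be such a face, of codimension $p\geq\max(N,2)$ in $\K$. At least $p$ faces of dimension $\dim F+1$ contain $F$, and any two of them intersect in $F$. Each of the $N-1$ vectors lies in at most one of these faces, so one of the faces contains none of the vectors. Start from $F=\{0\}$ and repeat.
\end{proof}

\begin{prop}\label{support}
Let $F$ be a nonseparating face. If $v$ generates a ray $a$ of $F$, then $v^\vee$ is a linear combination of $a$-edges. Moreover, $F$ is a simplicial cone.
\end{prop}

\begin{proof}
Let $G$ be the union of the $a$-edges. As $\varepsilon\to0^+$, the surfaces with periods $\eta_a+\varepsilon\Re\omega+i\Im\omega$ converge to the surface $Y$ obtained by giving length zero to the $a$-edges. No cylinder disappears, and $Y\setminus\Sigma$ is homeomorphic to $X\setminus G$, which is connected. The space $H^1(Y,\Sigma;\R)=H^1_c(X\setminus G;\R)$ consists of the classes of $H^1(X,\R)$ that vanish on the $a$-edges, and the cup products of $X$ and $Y$ agree on it. By Theorem \ref{boundary}, the hyperplane $\ker v\subset T$ is the tangent space to an affine invariant orbifold at $Y$.

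Let $\xi\in T$ be Poincar\'e dual to $v^\vee$. Its cup product with $\eta\in T$ is $\pm v(\eta)$. So $\xi$ lies in $\ker v$ and is orthogonal to $\ker v$. By Theorem \ref{symplectic}, its image in $H^1(Y,\R)$ is zero. Hence $\xi$ is dual to a combination of small loops around the points of $\Sigma$. On $X$ these loops are the boundary curves of a regular neighborhood of $G$, so they are homologous to combinations of $a$-edges.

The dual cycles of the rays of $F$ are thus nonzero combinations of disjoint subsets of a linearly independent family. So the rays are linearly independent.
\end{proof}

Fix a nonseparating face $F$, and a generator $v_a$ of each of its rays $a$. For an $a$-edge $\sigma$, define $\ell_\sigma>0$ and $w_\sigma\in\R$ by
\[
\hat\sigma=\ell_\sigma v_a,\qquad v_a^\vee=\sum_{\sigma\text{ an $a$-edge}}w_\sigma\,\sigma .
\]
The $w_\sigma$ are unique because $F$ is nonseparating.

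\begin{dfn}
An $a$-edge $\sigma$ is \emph{essential} if $w_\sigma\neq0$. We denote by $E_a$ the set of essential $a$-edges.
\end{dfn}

Since the vector of $v_a^\vee$ is $v_a$, we have
\begin{equation}\label{one}
\sum_{\sigma\in E_a}w_\sigma\ell_\sigma=1 .
\end{equation}

\subsection{Overcollapsing saddle connections}\label{over}

A \emph{dart} is an edge with one of its two orientations. We write $\bar d$ for the reverse of a dart $d$, so the darts of an edge $\sigma$ are $\sigma$ and $\bar\sigma$. Terms and notation defined for an edge also apply to its darts. The \emph{successor} $s(d)$ is the dart that follows $d$ along the boundary of the cylinder lying on the left of $d$. The map $\pi(d)=\overline{s(d)}$ sends a dart arriving at the zero to the next dart arriving at the zero. Since there is only one zero, $\pi$ permutes all the darts \emph{cyclically}.

Let $J\neq\{0\}$ be a face, and let $d$ be a dart that is not a $J$-dart. The \emph{run} $R_J(d)$ is the longest, possibly empty, string $s(d),\dots,s^j(d)$ of $J$-darts. We put
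\[
s_J(d)=s^{j+1}(d),\qquad\pi_J(d)=\overline{s_J(d)} .
\]
These are permutations of the darts that are not $J$-darts. Every $J$-dart lies in a run. If $R_J(d)$ is empty then $\pi_J(d)=\pi(d)$. As $\pi$ is cyclic, it follows that
\begin{equation}\label{nonempty}
\text{for every $d$, there is $n\geq0$ such that $R_J(\pi_J^nd)$ is not empty.}
\end{equation}
For an edge $\sigma$ that is not a $J$-edge, let $\rho_J(\sigma)$ be the sum, with multiplicity, of the edges occurring in $R_J(\sigma)$ and $R_J(\bar\sigma)$.

\begin{prop}\label{overcollapse}
There is a path in $\M$ from $X$ to a reduced surface $X'$, and a bijection $d\mapsto d'$ between their darts that commutes with reversal, with the following properties.
\begin{enumerate}
\item If $d$ is a $J$-dart, then $d'$ is homologous to $d$ and points in the opposite direction.
\item If $\sigma$ is an edge but not a $J$-edge, then $\sigma'$ points to the right and is homologous to $\sigma+\rho_J(\sigma)$.
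\item The $J$-darts correspond to the $J'$-darts for a face $J'$ of the cone of $X'$. For every other dart $d$,
\[
s_{J'}(d')=s_J(d)',\qquad R_{J'}(d')=R_J(\pi_Jd)' .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Consider the classes $\omega_t=\eta_J+t\Re\omega+i\Im\omega\in T\otimes\C$, and fix a small $\varepsilon>0$. First change the lengths of the edges to reach $\omega_\varepsilon$. Then let $t=\varepsilon e^{i\theta}$ with $\theta$ increasing from $0$. Each cylinder becomes an annulus bounded by two broken lines. The $J$-edges have length $O(\varepsilon)$ and argument $\theta$, and the other edges are $O(\varepsilon)$-close to fixed horizontal segments. For $0\leq\theta\leq\pi/2$ each broken line is weakly monotone in the horizontal direction. So the annuli are embedded, and gluing them gives a path of surfaces.

At $\theta=\pi/2$ the runs are vertical. Let $\sigma$ be an edge that is not a $J$-edge. The run $R_J(\sigma)$ goes up from its right end, and $R_J(\bar\sigma)$ goes down from its left end. They are the vertical sides of a trapezoid, possibly degenerate, with diagonal $\sigma$. The two halves of this trapezoid lie in the annuli above and below $\sigma$, and distinct trapezoids have disjoint interiors. Let $\sigma'$ be the other diagonal, or $\sigma$ itself if both runs are empty. It is homologous to $\sigma+\rho_J(\sigma)$.

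Cut the surface along the $\sigma'$ instead of the $\sigma$. On the boundary of each annulus, every string $d\,R_J(d)$ is replaced by $R_J(\bar d)\,d'$. In particular $d'$ is followed by the run $R_J(\overline{s_J(d)})$ and then by $s_J(d)'$. In the new broken lines, the $J$-darts make the angle $\theta-\pi$ with the direction of travel. These lines are therefore weakly monotone for $\pi/2\leq\theta\leq\pi$, and we can continue the path up to $t=-\varepsilon$.

The surface $X'$ we reach is horizontally periodic with the same core curves as $X$, so it is reduced. The class $\eta_J$ vanishes on the images of the $J$-edges and is positive on the other edges of $X'$. It defines the face $J'$.
\end{proof}

We say that $X'$ is obtained by \emph{overcollapsing} $J$. If $H$ is a face containing $J$, then $\eta_H$ takes the same values on corresponding edges. So the $H$-edges correspond to the $H'$-edges for a face $H'$ with the same linear span as $H$. These two sets of edges span the same subspace of homology, so $H'$ is nonseparating if $H$ is.

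\medskip
\noindent\textit{Remark.} Reflecting all surfaces in the horizontal axis preserves the edges, their vectors and the dual cycles, and exchanges left and right. So every statement about successors has a \emph{mirror version}, in which $d$ is followed along the cylinder on its right. The mirror successor of $\bar e$ is $\bar d$ exactly when $s(d)=e$.

\subsection{Comparing the relations before and after}

\begin{prop}\label{transfer}
Let $J\neq\{0\}$ be a face of $F$, and let $b$ be a ray of $F$ not contained in $J$. There is a vector $u$ in the span of $J$ such that
\[
\widehat{\rho_J(\sigma)}=\ell_\sigma u\quad\text{for all }\sigma\in E_b,
\qquad\text{and}\qquad
u^\vee=\sum_{\sigma\in E_b}w_\sigma\,\rho_J(\sigma).
\]
After overcollapsing $J$, the vector $v_b+u$ generates a ray of $F'$. Its essential edges are the $\sigma'$ for $\sigma\in E_b$, and $\ell_{\sigma'}=\ell_\sigma$, $w_{\sigma'}=w_\sigma$.
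\end{prop}

\begin{proof}
Let $H$ be the face generated by $J$ and $b$. By Proposition \ref{support}, $H'$ is simplicial, so it has exactly one ray $b'$ outside $J'$. By Proposition \ref{overcollapse}(2), this ray has a generator $v_b+u$ with $u$ in the span of $J$. Proposition \ref{support} on $X'$ gives
\[
v_b^\vee+u^\vee=\sum_{\sigma'\text{ a $b'$-edge}}w_{\sigma'}\bigl(\sigma+\rho_J(\sigma)\bigr).
\]
By the same proposition on $X$, the cycle $u^\vee$ is a combination of $J$-edges. The $F$-edges are independent, so we may compare the coefficients of those that are not $J$-edges. We find that the essential $b'$-edges are the $\sigma'$ with $\sigma\in E_b$, and that $w_{\sigma'}=w_\sigma$. The remaining terms give the formula for $u^\vee$. Finally, for $\sigma\in E_b$ the vector $\ell_\sigma v_b+\widehat{\rho_J(\sigma)}$ of $\sigma'$ is a multiple of $v_b+u$, so it equals $\ell_\sigma(v_b+u)$.
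\end{proof}

When $J$ is a ray $a$, we take $-v_a$ as the generator of $a'$. Then the $a$-edges also keep their numbers $\ell$ and $w$. So we can overcollapse rays of $F$ repeatedly while keeping the same names for the rays, the faces, the darts and the essential edges. We call this \emph{turning} the rays. By Proposition \ref{overcollapse}(3),
\begin{equation}\label{turn}
\text{turning $a$ a total of $n$ times preserves $s_a$ and replaces $R_a(d)$ by $R_a(\pi_a^nd)$.}
\end{equation}
It also preserves the set of $H$-darts, for every face $H$ containing $a$.

\begin{prop}\label{closed}
Let $a,b$ be distinct rays of $F$, and let $d$ be an essential $b$-dart. For every $n\geq0$, all the darts in $R_a(\pi_a^nd)$ are essential.
\end{prop}

\begin{proof}
Put $\|a\|=\sum_{e\in E_a}|w_e|\ell_e$. This number is not changed by turning rays. Let $m_{\sigma e}$ be the multiplicity of an $a$-edge $e$ in $\rho_a(\sigma)$. Proposition \ref{transfer}, with $J=a$ and $u=\lambda v_a$, says that
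\[
\lambda\ell_\sigma=\sum_em_{\sigma e}\ell_e\quad(\sigma\in E_b),\qquad
\lambda w_e=\sum_{\sigma\in E_b}m_{\sigma e}w_\sigma .
\]
Hence $\lambda\geq0$ and
\begin{equation}\label{norm}
\lambda\|a\|=\sum_e\Bigl|\sum_{\sigma\in E_b}m_{\sigma e}w_\sigma\Bigr|\,\ell_e\ \leq\ \sum_e\sum_{\sigma\in E_b}m_{\sigma e}|w_\sigma|\,\ell_e=\lambda\|b\| .
\end{equation}
By \eqref{nonempty} and \eqref{turn} we can turn $a$ until $\lambda>0$, so $\|a\|\leq\|b\|$. Exchanging $a$ and $b$ gives $\|a\|=\|b\|$. Thus \eqref{norm} is an equality after any number of turns. This means that $\lambda|w_e|=\sum_\sigma m_{\sigma e}|w_\sigma|$ for every $e$. So $w_e\neq0$ as soon as $e$ occurs in the run of an essential $b$-dart.
\end{proof}

\section{The minimal stratum}\label{minimal}

Until the end of the proof of Theorem \ref{TA}, we assume that $r\geq2\sqrt g+1$. Since $r\leq g$, we have $\sqrt g>2$. By Proposition \ref{reduced} there is a reduced surface with $N<\sqrt g$ cylinders. By Proposition \ref{bigface} it has a nonseparating face $F$ of dimension
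\[
m=2r-\max(N,2)>3\sqrt g+2 .
\]
Among the $m$ rays of $F$, let $a$ and $b$ be two with the fewest essential edges, and put $E=E_a\cup E_b$. The number of darts of $E$ satisfies
\begin{equation}\label{count}
2|E|\leq\frac{4(2g-1)}m<\frac83\sqrt g<m-2 .
\end{equation}
All the surfaces considered below are obtained from this one by turning rays of $F$.

\begin{dfn}
The \emph{relative length} of $\sigma\in E_a$ is $\ell_\sigma/\max_{e\in E_a}\ell_e$, and likewise for $E_b$. Two edges or darts of $E$ are \emph{matched} if they have the same relative length. A \emph{corner} is a pair $(d,s(d))$ of darts of $E$. It is \emph{pure} if both darts belong to the same ray.
\end{dfn}

Relative lengths are preserved by turning, whereas corners are not.

\begin{prop}\label{matched}
On a surface with no pure corner, the two darts of any corner are matched.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the corners in which a $b$-dart is followed by an $a$-dart, and we may assume there is one. In this proof $s$ always refers to the given surface. For $\sigma\in E_b$, let
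\[
D_\sigma=\bigl\{d\in\{\sigma,\bar\sigma\}\ :\ s(d)\text{ is an $a$-dart}\bigr\}.
\]
If $d\in D_\sigma$, the darts of $R_a(d)$ are essential by Proposition \ref{closed}. There is no pure corner, so $R_a(d)$ consists of $s(d)$ alone. Proposition \ref{transfer} then gives $\lambda>0$ such that
\begin{equation}\label{slide}
\sum_{d\in D_\sigma}\ell_{s(d)}=\lambda\ell_\sigma\qquad(\sigma\in E_b).
\end{equation}
In particular $|D_\sigma|$ is $1$ or $2$. We first show, using a third ray, that $|D_\sigma|$ does not depend on $\sigma$.

Choose a ray $c\neq a,b$ of $F$ such that the face $J$ generated by $a$ and $c$ has the following property: for every dart $d$ of $E$, if $s(d)$ is a $J$-dart then it is an $a$-dart. Since $F$ is simplicial, each $d$ rules out at most one ray. So $c$ exists by \eqref{count}. In particular $s_c(d)=s(d)$ for all darts $d$ of $E$.

For a dart $d$ of $E$, let $L_n(d)$ be the sum of the numbers $\ell$ over the run $R_c(\pi_c^nd)$. This sequence is periodic. Let $t(d)$ be its mean value, which is positive by \eqref{nonempty}. Turn $c$ a total of $n$ times, apply Proposition \ref{transfer} to the face $c$, and average over $n$. We obtain constants $\tau_a,\tau_b$ such that
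\begin{equation}\label{ends}
t(\sigma)+t(\bar\sigma)=\tau_b\,\ell_\sigma\quad(\sigma\in E_b),\qquad
t(e)+t(\bar e)=\tau_a\,\ell_e\quad(e\in E_a).
\end{equation}

Next we describe the run $R_J(d)$, for $d\in\{\sigma,\bar\sigma\}$, after $n$ turns of $c$. If $d\notin D_\sigma$, then $s(d)$ is not a $J$-dart, so by \eqref{turn} this run is $R_c(\pi_c^nd)$. If $d\in D_\sigma$, then $s^2(d)$ is not an $a$-dart, hence not a $J$-dart, and the run is
\[
R_c(\pi_c^nd),\quad s(d),\quad R_c(\pi_c^ns(d)).
\]
The dart $s(d)$ is essential, so it is still an $a$-dart after the turns. Apply Proposition \ref{transfer} to $J$ on the turned surface, and take the coordinate along the generator of $c$ in the basis given by the two rays of $J$. We find that
\[
L_n(\sigma)+L_n(\bar\sigma)+\sum_{d\in D_\sigma}L_n(s(d))
\]
is the product of $\ell_\sigma$ by a number independent of $\sigma\in E_b$. Averaging over $n$ and using \eqref{ends}, we get a constant $\kappa$ with
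\begin{equation}\label{far}
\sum_{d\in D_\sigma}t(s(d))=\kappa\,\ell_\sigma .
\end{equation}
For $d\in D_\sigma$ we have $\pi_c(d)=\overline{s(d)}$, so $t(\overline{s(d)})=t(d)$. By \eqref{ends} it follows that $t(d)+t(s(d))=\tau_a\ell_{s(d)}$. Together with \eqref{slide} and \eqref{far}, this gives
\[
\sum_{d\in D_\sigma}t(d)=(\tau_a\lambda-\kappa)\,\ell_\sigma .
\]
Compare with the first equation in \eqref{ends}. As $t$ is positive, $|D_\sigma|=2$ if and only if $\tau_a\lambda-\kappa=\tau_b$. This condition does not involve $\sigma$, so $|D_\sigma|$ is a constant $p$.

Let $\Gamma$ be the bipartite multigraph with vertex set $E_b\sqcup E_a$ and one link for each corner under consideration. We have shown that each $\sigma\in E_b$ has degree $p$, and that the sum of $\ell$ over its neighbors is $\lambda\ell_\sigma$. Run the mirror version of the argument with $a$ and $b$ exchanged. It concerns the same corners, read backwards. It shows that all $e\in E_a$ have the same degree $p'\geq1$, and that the sum of $\ell$ over the neighbors of $e$ is $\lambda'\ell_e$ for a constant $\lambda'$.

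Fix a connected component of $\Gamma$, and let $A$ and $B$ be the largest values of $\ell$ on its vertices in $E_a$ and in $E_b$. Then $\lambda B\leq pA$ and $\lambda'A\leq p'B$, so $\lambda\lambda'\leq pp'$. The smallest values give $\lambda\lambda'\geq pp'$. So both inequalities for $A$ and $B$ are equalities, and all the neighbors of a maximizing vertex are maximizing. Hence $\ell$ is constant on each side of the component, and $\ell_e=(\lambda/p)\ell_\sigma$ whenever $\sigma\in E_b$ and $e\in E_a$ are neighbors. The factor $\lambda/p$ does not depend on the component, and $\Gamma$ has no isolated vertex. So $\lambda/p=\max_{E_a}\ell\,/\max_{E_b}\ell$, and neighbors are matched.
\end{proof}

To get rid of pure corners, we insert edges of the other rays into them.

\begin{prop}\label{nocorner}
By turning rays of $F$, one can reach a surface with no corner, on which the successor of a dart of $E$ is never an $a$-dart or a $b$-dart.
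\end{prop}

\begin{proof}
Let $J$ be the face generated by the $m-2$ rays of $F$ other than $a$ and $b$. Among the surfaces obtained by turning rays of $J$, choose one on which $R_J(d)$ is nonempty for as many darts $d$ of $E$ as possible. Suppose that $R_J(d_0)$ is empty for some dart $d_0$ of $E$. Select one dart in each nonempty run $R_J(d)$ with $d$ a dart of $E$. By \eqref{count}, there is a ray $c$ of $J$ such that no selected dart is a $c$-dart.

Turning $c$ preserves $s_c$ and the set of $J$-darts, so each selected dart stays in its run. By \eqref{nonempty} and \eqref{turn}, after some number of turns $R_c(d_0)$ is nonempty, and then so is $R_J(d_0)$. This contradicts the choice of the surface. Hence the successor of every dart of $E$ is a $J$-dart.
\end{proof}

\begin{prop}\label{equal}
All the essential $a$-edges have the same vector.
\end{prop}

\begin{proof}
Start from a surface $X$ given by Proposition \ref{nocorner}. Turning $a$ any number of times creates no pure corner. Indeed, two consecutive $a$-darts lie in a common run, and by \eqref{turn} the runs are only permuted. As for an essential $b$-dart $d$, its successor after the turns is either an $a$-dart or $s_a(d)$. The latter is the successor of $d$ on $X$, which is not a dart of $E$.

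Let $d$ be an essential $b$-dart on $X$, and let $d^+=\pi^{n+1}d$ be the first $a$-dart in the sequence $\pi d,\pi^2d,\dots$. Then $\pi^nd=\pi_a^nd$, and the reverse of $d^+$ is the first dart of $R_a(\pi_a^nd)$. By Proposition \ref{closed}, $d^+$ is essential. After $n$ turns of $a$, the dart $d$ and the reverse of $d^+$ form a corner. By Proposition \ref{matched}, $d$ and $d^+$ are matched. In the same way, if $d$ is an essential $a$-dart, the first $b$-dart $d^+$ that comes after it around the zero is essential and matched with $d$.

List the darts of $E$ in the cyclic order given by $\pi$ on $X$, and let $d_1,d_2$ be consecutive in this list. Recall that $d_1^+$ is also in the list. If $d_1$ and $d_2$ belong to different rays, then $d_2=d_1^+$. If they belong to the same ray, then $d_1^+=d_2^+$. In both cases $d_1$ and $d_2$ are matched. So all the edges of $E$ have the same relative length.
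\end{proof}

\begin{thm}[Theorem \ref{TA}]
Let $\M$ be an affine invariant orbifold in $\HH(2g-2)$. If $rk(\M)\geq2\sqrt g+1$, then $\M$ is arithmetic.
\end{thm}

\begin{proof}
Choose $\sigma_0\in E_a$ and take $v_a=\hat\sigma_0$. By Proposition \ref{equal}, $\ell_\sigma=1$ for all $\sigma\in E_a$, so \eqref{one} reads $\sum_{\sigma\in E_a}w_\sigma=1$. The cycle $v_a^\vee$ is the symplectic projection of the integral class $\sigma_0$ onto $T^\sharp$, so it is defined over $k(\M)$. The $a$-edges are independent integral classes, hence $w_\sigma\in k(\M)$.

Suppose that $k(\M)\neq\Q$, and let $\iota$ be an embedding of $k(\M)$ other than the inclusion. The cycle $\sum\iota(w_\sigma)\sigma$ is dual to an element of $T^\iota$. By Theorem \ref{galois} it vanishes on $T$. But its restriction to $T$ is
\[
\sum_{\sigma\in E_a}\iota(w_\sigma)\,v_a=\iota(1)\,v_a=v_a\neq0 .
\]
This is a contradiction.
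\end{proof}

\noindent\textit{Remark.} The square root comes from two counts. The first provides a nonseparating face, on which the coefficients $w_\sigma$ are unique. The second is \eqref{count}. The main use of the single zero is that $\pi$ is cyclic, which gives \eqref{nonempty} and the last step of Proposition \ref{equal}. With several zeroes, edges of different relative lengths could be attached to different zeroes, and our argument does not compare them.

\begin{cor}
Suppose that $X\in\HH(2g-2)$ has at least $2\sqrt g+1$ parallel cylinders whose circumferences are linearly independent over the algebraic numbers. Then the $\GL$-orbit closure of $X$ is arithmetic. In particular, square-tiled surfaces are dense in it.
\end{cor}

\begin{proof}
Let $\M$ be the orbit closure. The vectors of the core curves are defined over $k(\M)$. If they were linearly dependent, they would satisfy a relation with coefficients in $k(\M)$, and so would the circumferences. So they are independent. By \cite[Theorem 1.10]{Wr15}, the vectors of the core curves of parallel cylinders span a space of dimension at most $rk(\M)$. Theorem \ref{TA} therefore applies. Since $T$ is defined over $\Q$, the surfaces with periods in $\Q+i\Q$ are dense in $\M$.
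\end{proof}

\end{document}
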